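\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\G}{{\rm G}_2}
\newcommand{\SL}{{\rm SL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Char}{char}
\newcommand{\matr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[$\G$-invariants of several octonions]{$\G$-invariants of several octonions\\ in arbitrary characteristic}
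\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that traces and norms generate the algebra of $\G$-invariants of several octonions in every characteristic, and also over the integers. In characteristic two we find a minimal generating set and a minimal separating set. The latter has degree at most four, which is best possible. We also prove that all relations between the generators follow from the alternative laws and the centrality of the norm.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF$ is an algebraically closed field of characteristic $p\geq0$, and $\OO$ is the octonion algebra over $\FF$, with automorphism group $\G$.

Generators of the algebra $\FF[\OO^n]^{\G}$ were found by Schwarz~\cite{S} for $\FF=\CC$ and by Zubkov and Shestakov~\cite{ZS} for odd $p$. For $p=2$, Lopatin and Zubkov~\cite{LZ} proved that the norms and the traces of degree at most $8$ form a separating set. They left open the problem of finding generators, and we know of no later progress on it.

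We solve this problem: the norms and traces generate all invariants. We then lower the separating degree from $8$ to the optimal value $4$. Finally, we describe the relations between the generators in every characteristic, in the form that Razmyslov~\cite{R} and Procesi~\cite{P} gave for matrices.

The main tool is an explicit basis of invariants indexed by lattice paths. These paths are the highest weight words of the $\G$-crystal; see Kang and Misra~\cite{KM}. Building invariant tensors with prescribed leading terms along such paths is an idea from the theory of webs: see Kuperberg~\cite{K}, Westbury~\cite{W}, and the light ladders of Elias~\cite{E} and of Bodish and Wu~\cite{BW}. We carry it out with $\OO$ and $\Lambda^2\OO$ in place of the two fundamental modules, so that no denominators occur. The matching upper bound comes from orders of vanishing along a Borel-stable flag, as in Okounkov~\cite{O}. Good filtrations are not used. For the relations we eliminate $3$-crossings, in the spirit of the treatment of symplectic groups by Rubey and Westbury~\cite{RW}. The link between $\G$ and $3$-crossings of set partitions is due to Bostan, Tirrell, Westbury and Zhang~\cite{BTWZ}.

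Section~\ref{s_inv} fixes the notation and lists the known and the new results. Section~\ref{s_aux} contains a rewriting lemma. The basis is constructed in Section~\ref{s_basis}. Generators, separating invariants and relations are treated in Sections~\ref{s_gen}, \ref{s_sep} and~\ref{s_rel}, respectively.

\section{Invariants of octonions}\label{s_inv}

\subsection{Octonions}
We follow the notation of~\cite{LZ}. An octonion is a matrix with $\alpha,\beta\in\FF$ on the diagonal and $\uu,\vv\in\FF^3$ off the diagonal. The product is
$$\matr{\alpha}{\uu}{\vv}{\beta}\matr{\alpha'}{\uu'}{\vv'}{\beta'}=
\matr{\alpha\alpha'+\uu\cdot\vv'}{\alpha\uu'+\beta'\uu-\vv\times\vv'}{\alpha'\vv+\beta\vv'+\uu\times\uu'}{\beta\beta'+\vv\cdot\uu'}.$$
The same formula defines $\OO(R)$ for any commutative ring $R$. The standard basis consists of the diagonal idempotents $e_1,e_2$ and the off-diagonal unit vectors $\uu_i,\vv_i$, $1\leq i\leq3$. The trace and the norm are $\tr(a)=\alpha+\beta$ and $n(a)=\alpha\beta-\uu\cdot\vv$. The algebra $\OO$ is alternative, $\ov a=\tr(a)-a$ is an involution, $n(a)=a\ov a$ is multiplicative, and the form $\tr(ab)$ is unimodular on $\OO(\ZZ)$. Put $\OO_0=\{a\in\OO\mid\tr(a)=0\}$.

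For elements $a_1,a_2,\ldots$ of any algebra and $I=\{i_1<\cdots<i_k\}$ we write
$$a_I=(\cdots(a_{i_1}a_{i_2})\cdots)a_{i_k},\qquad a_\emptyset=1.$$

\subsection{The group $\G$}
The group $\G={\rm Aut}(\OO)$ preserves the trace and the norm. It contains $\SL_3$, which fixes $e_1,e_2$ and acts on $\uu$ and $\vv$ through the natural representation and its dual. The diagonal torus of $\SL_3$ is a maximal torus of $\G$.

Let $\G$ act diagonally on $\OO^n$ and $\OO_0^n$, and put $K_n=\FF[\OO^n]$, $K_{0,n}=\FF[\OO_0^n]$. These algebras are $\NN^n$-graded by multidegree. The generic octonion $Z_i\in\OO(K_n)$ is the $i$-th projection $\OO^n\to\OO$, and $X_i$ is its restriction to $\OO_0^n$. Consider the sets of invariants
$$S_n=\{n(Z_i),\ \tr(Z_I)\mid |I|\geq1\},\qquad S_{0,n}=\{n(X_i),\ \tr(X_I)\mid |I|\geq2\},$$
where $1\leq i\leq n$ and $I\subset\{1,\ldots,n\}$. Their subsets of elements of degree at most $k$ are denoted by $S_n^{(k)}$ and $S_{0,n}^{(k)}$. By an invariant, or an equivariant map, \emph{over $\ZZ$} we mean one for $\G(\CC)$ that has integer coefficients in the standard coordinates.

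\subsection{Separating sets}
A set $S$ of invariants is \emph{separating}~\cite{DK} if any two points at which all elements of $S$ agree cannot be distinguished by any invariant. Minimality of generating and separating sets always refers to inclusion.

\subsection{Known results}
For $p\neq2$ the algebra $K_n^{\G}$ is generated in degrees at most $4$ by~\cite{S,ZS}, and $S_n^{(4)}$ is both a minimal generating set and a minimal separating set~\cite[Propositions~4.3 and~4.5]{LZ}. For $p=2$ the set $S_n^{(8)}$ is separating~\cite[Theorem~7.11]{LZ}, and $S_n$ minimally generates the subalgebra $T_n\subset K_n^{\G}$ generated by all traces and norms~\cite[Theorem~5.2]{LZ}. Relations between the generators over $\CC$ were found in~\cite{S}. The skew-symmetric identities of $\OO$ in characteristic zero were described by Shestakov and Zhukavets~\cite{SZ}.

\subsection{New results}
We prove the following statements.
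\begin{itemize}
\item The algebras $K_n^{\G}$ and $K_{0,n}^{\G}$ have explicit bases that do not depend on $p$ (Theorem~\ref{t_basis}).
\item They are generated by $S_n$ and $S_{0,n}$ for every $p$ and over $\ZZ$. In particular, $K_n^{\G}=T_n$. For $p=2$ these generating sets are minimal (Theorem~\ref{t_gen}).
\item For $p=2$ the sets $S_n^{(4)}$ and $S_{0,n}^{(4)}$ are minimal separating sets (Theorem~\ref{t_sep}).
\item For every $p$ and over $\ZZ$, the equivariant polynomial maps $\OO^n\to\OO$ form the free alternative algebra with central involution on $n$ generators (Theorem~\ref{t_rel}).
\end{itemize}

\section{Auxiliaries}\label{s_aux}

\subsection{Algebras with central involution}
Let $\Bbbk$ be $\FF$ or $\ZZ$. Consider a unital alternative $\Bbbk$-algebra with a linear involution $a\mapsto\ov a$. The involution is \emph{central} if every element $n(a)=a\ov a$ commutes and associates with all elements. Then $\tr(a)=a+\ov a=n(a+1)-n(a)-1$ is central too, and $\tr$ is linear with respect to multiplication by traces and norms. The following identities hold:
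\begin{gather}
a^2=\tr(a)a-n(a),\qquad ab+ba=\tr(a)b+\tr(b)a+\tr(ab)-\tr(a)\tr(b),\label{e_quad}\\
(ca)a=ca^2,\qquad (ca)b+(cb)a=c(ab+ba),\label{e_alt}\\
\tr(ab)=\tr(ba),\qquad \tr((ab)c)=\tr(a(bc)).\label{e_tr}
\end{gather}
Indeed, \eqref{e_quad} and~\eqref{e_alt} consist of the definition of $n$, the right alternative law, and their linearizations. The symmetry of $\tr(ab)$ follows from~\eqref{e_quad}. The associator is alternating and vanishes on central elements, so $\ov{(a,b,c)}=-(\ov c,\ov b,\ov a)=-(a,b,c)$. This gives the last identity.

Denote by $\A_n$ the free alternative $\Bbbk$-algebra with central involution on the letters $x_1,\ldots,x_n$. The defining identities are linear or quadratic in each variable, so $\A_n$ is $\NN^n$-graded. A \emph{word} is a bracketed product of letters, and its \emph{subwords} are the products formed in computing it, including its letters and the word itself. A \emph{monomial} is a formal expression
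$$M=\tr(u_1)\cdots\tr(u_s)\,u_0,$$
where the $u_j$ are words and only $u_0$ may be empty. The monomials span $\A_n$.

\subsection{Sorting}
Let $M$ be a monomial containing each of $x_1,\ldots,x_N$ exactly once, and let $1\leq m\leq N$. Call a non-empty word \emph{$m$-early} if it involves only $x_1,\ldots,x_m$. Let $\omega_m(M)$ be the number of maximal $m$-early subwords of $u_0,\ldots,u_s$, where the traced words $u_1,\ldots,u_s$ themselves are not counted.

For a set partition $P$ of $\{1,\ldots,N+1\}$, let $I_0\cup\{N+1\}$ be the block containing $N+1$, where $N+1\notin I_0$. Let $I_1,\ldots,I_s$ be the other blocks, and put
$$x_P=\tr(x_{I_1})\cdots\tr(x_{I_s})\,x_{I_0}.$$
Then $\omega_m(x_P)$ is the number of blocks that contain both an element $\leq m$ and an element $>m$. The next lemma refines~\cite[Lemma~4.2]{LZ}.

\begin{lemma}\label{l_sort}
In $\A_N$, every multilinear monomial $M$ is an integer combination of monomials $x_P$ such that $\omega_m(x_P)\leq\omega_m(M)$ for all $m$.
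\end{lemma}
\begin{proof}
Let $W$ be a subword of $M$ and let $z$ be its letter of largest index. Replace $W$ by a monomial in the same letters in which every subword of $W$ not containing $z$ still occurs, and move the new trace factors to the front. Such a replacement does not increase any $\omega_m$. Indeed, if $z$ is $m$-early, the change takes place inside one maximal $m$-early subword, and the new trace factors are not counted. Otherwise all maximal $m$-early subwords of $M$ survive. They can only be joined together or become whole traced words.

We show by induction on the length that such replacements turn any word $W$ into a combination of monomials all of whose words have the form $x_I$. We may assume that both factors of $W$ have this form. If the right factor is $z$, we are done. If $W=(uz)v$, where $u$ may be empty, then \eqref{e_quad} and~\eqref{e_alt} give
$$(uz)v=-(uv)z+\tr(z)uv+\tr(v)uz+\tr(vz)u-\tr(v)\tr(z)u,$$
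and it remains to apply the induction hypothesis to $uv$. The last case $W=v(uz)$ reduces to the previous one by
$$v(uz)=-(uz)v+\tr(v)uz+\tr(uz)v+\tr((uz)v)-\tr(v)\tr(uz).$$
In both formulas $u$ and $v$ are intact in every term, as required.
\end{proof}

\begin{cor}\label{c_sort}
The trace of any word in $Z_1,\ldots,Z_n$ is a polynomial in $S_n$ with integer coefficients.
\end{cor}
\begin{proof}
Regard the occurrences of the $Z_i$ as distinct letters, numbered so that $i$ is non-decreasing. By Lemma~\ref{l_sort} it suffices to treat left-normed words with non-decreasing indices. A repeated letter is removed by $(ca)a=\tr(a)ca-n(a)c$, and induction on the length applies.
\end{proof}

\section{A basis of the algebra of invariants}\label{s_basis}

We use the following basis of $\OO(\ZZ)$, with the indices ordered by $*<-3<\cdots<3$. To each index $j$ we attach a vector $\mu_j\in\ZZ^2$.
$$\begin{array}{c|cccccccc}
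j&*&-3&-2&-1&0&1&2&3\\ \hline
\bb_j&e_2&\vv_1&\uu_2&\uu_3&e_2-e_1&\vv_3&\vv_2&\uu_1\\
\mu_j&(0,0)&(-1,0)&(1,-1)&(-2,1)&(0,0)&(2,-1)&(-1,1)&(1,0)
\end{array}$$
Write $Z_i=\sum_j\xi_{i,j}\bb_j$. Then $\tr(Z_i)=\xi_{i,*}$ and
\begin{equation}\label{e_norm}
n(Z_i)=-\xi_{i,0}^2-\xi_{i,*}\xi_{i,0}-\xi_{i,-1}\xi_{i,1}-\xi_{i,-2}\xi_{i,2}-\xi_{i,-3}\xi_{i,3}.
\end{equation}
List the variables $\xi_{i,j}$ in the lexicographic order of the pairs $(i,j)$. The \emph{initial term} of a non-zero polynomial is its term with the lexicographically \emph{least} exponent vector. Initial terms are multiplicative, and the initial term of $n(Z_i)$ is $-\xi_{i,0}^2$.

\subsection{Standard invariants}
A \emph{path} is a sequence $w=(w_1,\ldots,w_N)$ with entries in $\{-3,\ldots,3\}$ such that
\begin{itemize}
\item all partial sums $\mu_{w_1}+\cdots+\mu_{w_k}$ lie in $\NN^2$, where $\NN=\{0,1,2,\ldots\}$;
\item if $w_k=0$, then the first coordinate of the $k$-th partial sum is positive.
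\end{itemize}
The \emph{end} of the path is the sum of all $\mu_{w_k}$.

Let $A$ be an alternative algebra with central involution. Let $C$ be a central subalgebra that contains the traces and norms and is fixed pointwise by the involution. Put $A^{(r,s)}=A^{\otimes r}\otimes(\Lambda^2A)^{\otimes s}$, all products being taken over $C$. Define $C$-linear maps $\varphi_j:A^{(r,s)}\otimes A\to A^{(r,s)+\mu_j}$ as follows, where $z$ belongs to the extra factor $A$:
\begin{align*}
\varphi_3&:z\mapsto z, &\varphi_{-3}&:x\otimes z\mapsto\tr(xz),\\
\varphi_2&:x\otimes z\mapsto x\wedge z, &\varphi_{-2}&:(x\wedge y)\otimes z\mapsto\tr(yz)x-\tr(xz)y,\\
\varphi_1&:(x\wedge y)\otimes z\mapsto x\otimes yz-y\otimes xz, &\varphi_{-1}&:x\otimes x'\otimes z\mapsto x\wedge x'z,\\
\varphi_0&:x\otimes z\mapsto xz.
\end{align*}
Each map consumes the last factors of the indicated types, puts its output after the remaining factors of the same type, and leaves the other factors unchanged.

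For a path $w$ define, starting from $L_\emptyset=1$,
$$L_w(a_1,\ldots,a_N)=\varphi_{w_N}\bigl(L_{(w_1,\ldots,w_{N-1})}(a_1,\ldots,a_{N-1})\otimes a_N\bigr).$$
The conditions on a path guarantee that the required factors are present. If $w$ ends at $(1,0)$, then $L_w$ is an integer combination of multilinear monomials, and this combination does not depend on $A$. If $w$ ends at $(0,0)$, the same is true, and the monomials are products of traces.

\begin{lemma}\label{l_tri}
Let $A=\OO$ and let $w$ be a path with end $(r,s)$. Then
$$L_w(\bb_{w_1},\ldots,\bb_{w_N})=\pm h_{r,s},\quad\text{where }h_{r,s}=\bb_3^{\otimes r}\otimes(\bb_3\wedge\bb_2)^{\otimes s}.$$
Moreover, $L_w(\bb_{u_1},\ldots,\bb_{u_N})=0$ for every sequence of indices $u$ that is lexicographically greater than $w$.
\end{lemma}
\begin{proof}
We have
$$\bb_2\bb_1=-\bb_3,\qquad \bb_3\bb_1=0,\qquad \bb_3\bb_0=\bb_3,\qquad \bb_3\bb_{-1}=-\bb_2,$$
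$$\tr(\bb_2\bb_{-2})=\tr(\bb_3\bb_{-3})=1,\qquad \tr(\bb_3\bb_{-2})=0.$$
Hence $\varphi_j(h_{r,s}\otimes\bb_j)=\pm h_{(r,s)+\mu_j}$ for every $j$, and the first claim follows.

Give $\bb_j$ degree $j$ for $j\neq*$, and give $\bb_*$ degree $0$. This is an algebra grading of $\OO$, and the maps $\varphi_j$ preserve degrees. The top degree of $\OO^{(r,s)}$ is $3r+5s$, which is the degree of $h_{r,s}$. So for $j'>j$ the degree of $\varphi_j(h_{r,s}\otimes\bb_{j'})$ exceeds the top degree of the target, and this element is zero. Apply this at the first position where $u$ and $w$ differ.
\end{proof}

An \emph{$n$-path} is a path $w$ divided into $n$ consecutive, possibly empty, \emph{rows}, such that each row is non-decreasing and contains at most one $0$. Denote by $L_w[a_1,\ldots,a_n]$ the value of $L_w$ when $a_i$ is substituted at all positions of the $i$-th row. Let $\xi_w$ be the product of the variables $\xi_{i,j}$, one for each entry $j$ of each row $i$. The \emph{standard invariants} are
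\begin{equation}\label{e_std}
\prod_{i=1}^n\tr(Z_i)^{l_i}\,n(Z_i)^{d_i}\cdot L_w[Z_1,\ldots,Z_n],
\end{equation}
where $l_i,d_i\geq0$ and $w$ is an $n$-path with end $(0,0)$.

\begin{lemma}\label{l_lower}
The initial term of~\eqref{e_std} is
\begin{equation}\label{e_init}
\pm\prod_{i=1}^n\xi_{i,*}^{l_i}\,\xi_{i,0}^{2d_i}\cdot\xi_w.
\end{equation}
Different choices of $l_i,d_i,w$ give different exponent vectors.
\end{lemma}
\begin{proof}
By multilinearity, $L_w[Z_1,\ldots,Z_n]=\sum_uL_w(\bb_{u_1},\ldots,\bb_{u_N})\,\xi_u$. Here $u$ runs over all sequences of indices, divided into rows in the same way as $w$. By Lemma~\ref{l_tri}, only $u\leq w$ contribute, and $u=w$ contributes $\pm\xi_w$.

Let $u<w$, let the first difference occur in row $i$, and let $j$ be the entry of $u$ there. The $i$-th row of $w$ is non-decreasing, so all its entries $\leq j$ precede that position. Hence the $i$-th row of $u$ contains every index $<j$ at least as often as that of $w$, and it contains $j$ more often. The earlier rows coincide. Thus $\xi_u$ has a greater exponent vector than $\xi_w$, which proves~\eqref{e_init}. The last claim holds because a row is determined by its content and contains at most one $0$.
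\end{proof}

\subsection{Initial terms of arbitrary invariants}

\begin{lemma}\label{l_upper}
The initial term of every non-zero $f\in K_n^{\G}$ is proportional to a term~\eqref{e_init}. The same holds for $K_{0,n}^{\G}$, with all $l_i=0$.
\end{lemma}
\begin{proof}
The grading used in Lemma~\ref{l_tri} is defined by a regular one-parameter subgroup of the diagonal torus of $\SL_3$. Let $B\subset\G$ be the corresponding Borel subgroup, so that its unipotent radical raises degrees. Let $\alpha$ and $\beta$ be the short and the long simple root. The vectors $\bb_{\pm1},\bb_{\pm2},\bb_{\pm3}$ have weights $\pm\alpha$, $\pm(\alpha+\beta)$, $\pm(2\alpha+\beta)$. We identify a weight $\lambda$ with the pair $(\langle\lambda,\alpha^\vee\rangle,\langle\lambda,\beta^\vee\rangle)$. Then $\bb_j$ has weight $\mu_j$.

Let $V_j$ be the span of the $\bb_k$ with $k\geq j$, and put
$$Y_{i,j}=0^{i-1}\times V_j\times\OO^{n-i}.$$
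These subspaces form a $B$-stable flag in $\OO^n$. The function $\xi_{i,j}$ on $Y_{i,j}$ is a $B$-eigenvector of weight $-\mu_j$, and its kernel is the next member of the flag.

For $\gamma\in\{\alpha,\beta\}$ let $H_\gamma\simeq\SL_2$ be generated by the root subgroups of $\pm\gamma$. In terms of indices, the $\alpha$-strings of weights of $\OO_0$ are $\{-3,-2\}$, $\{-1,0,1\}$, $\{2,3\}$. The non-trivial $\beta$-strings are $\{-2,-1\}$ and $\{1,2\}$. Therefore
\begin{equation}\label{e_stable}
Y_{i,j}\text{ is $H_\alpha$-stable for }j=-3,-1,2,\text{ and $H_\beta$-stable for }j=-2,1.
\end{equation}
We shall use the following standard fact about $\SL_2$.
\begin{itemize}
\item[($\dagger$)] In a rational $\SL_2$-module, a non-zero eigenvector of the positive Borel subgroup has non-negative weight. If the weight is zero, the vector is invariant.
\end{itemize}

Start with the function $f$ on $Y_{1,*}=\OO^n$ and go down the flag. Write the current function on $Y_{i,j}$ as $\xi_{i,j}^{m_{ij}}f_{i,j}$, where $f_{i,j}$ is not divisible by $\xi_{i,j}$. Then pass to the restriction of $f_{i,j}$ to the hyperplane $\xi_{i,j}=0$. The numbers $m_{ij}$ are the exponents of the initial term of $f$. Each $f_{i,j}$ is a non-zero $B$-eigenvector of weight
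$$\lambda_{i,j}=\sum_{(i',j')\leq(i,j)}m_{i'j'}\,\mu_{j'}.$$
The process ends with a non-zero constant, so $\lambda_{n,3}=(0,0)$.

Define $w$ as follows. Its $i$-th row is non-decreasing and contains each $j\neq*,0$ exactly $m_{ij}$ times. It contains $0$ once if $m_{i0}$ is odd, and not at all if $m_{i0}$ is even. It suffices to prove that $w$ is a path.

Along the entries $j$ of row $i$, the partial sums move to $\lambda_{i,j}$ in steps $\mu_j$. The first coordinate decreases only for $j=-3,-1,2$, and the second only for $j=-2,1$. By~\eqref{e_stable} and~($\dagger$), applied to $f_{i,j}$, the decreasing coordinate is still non-negative at $\lambda_{i,j}$. By induction, all partial sums lie in $\NN^2$.

It remains to show that $m_{i0}$ is even if the first coordinate of $\lambda_{i,-1}$ is zero. In this case $f_{i,-1}$ is $H_\alpha$-invariant by~($\dagger$). The restriction of $n(Z_i)$ to $Y_{i,-1}$ is the $H_\alpha$-invariant polynomial
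$$\nu=-\xi_{i,0}^2-\xi_{i,-1}\xi_{i,1},$$
which is irreducible in every characteristic. Write $f_{i,-1}=\nu^dg$, where $\nu$ does not divide $g$. Then $g$ is $H_\alpha$-invariant.

The subspace $Y_{i,1}$ has codimension one in the irreducible quadric $\{\nu=0\}\subset Y_{i,-1}$. It is not $H_\alpha$-stable, since the reflection in $\alpha$ sends $\bb_1$ to a multiple of $\bb_{-1}$. Hence $H_\alpha Y_{i,1}$ is dense in the quadric, and so $g$ does not vanish identically on $Y_{i,1}$. On $Y_{i,0}$ we have $f_{i,-1}=\pm\xi_{i,0}^{2d}g$. Thus $m_{i0}=2d$.

For $K_{0,n}^{\G}$, replace $\OO^{n-i}$ by $\OO_0^{n-i}$ and omit the index $*$.
\end{proof}

\begin{theo}\label{t_basis}
The standard invariants~\eqref{e_std} form a basis of $K_n^{\G}$. The restrictions of those with $l_1=\cdots=l_n=0$ form a basis of $K_{0,n}^{\G}$. Both statements also hold over $\ZZ$.
\end{theo}
\begin{proof}
Linear independence follows from Lemma~\ref{l_lower}. Let $f\neq0$ be an invariant of a fixed multidegree. By Lemma~\ref{l_upper}, we can cancel its initial term by subtracting a multiple of a standard invariant of the same multidegree. This gives zero or increases the initial exponent vector, so the process terminates. Over $\ZZ$, apply Lemma~\ref{l_upper} with $\FF=\CC$. The multiples are integers because the coefficient in~\eqref{e_init} is $\pm1$.
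\end{proof}

In particular, the multigraded Hilbert series of both algebras are the same for all $p$. For $p\neq2$ this was shown in~\cite{ZS}.

\section{Minimal generating sets}\label{s_gen}

\begin{theo}\label{t_gen}
In every characteristic and over $\ZZ$, the sets $S_n$ and $S_{0,n}$ generate the algebras of $\G$-invariants of $\OO^n$ and $\OO_0^n$, respectively. If $p=2$, both generating sets are minimal.
\end{theo}
\begin{proof}
Generation follows from Theorem~\ref{t_basis} and Corollary~\ref{c_sort}.

Let $p=2$. The minimality of $S_n$ now follows from~\cite[Theorem~5.2]{LZ}, but we give an argument that covers both sets. By multidegree, the only point concerning $\tr(Z_i)$, $n(Z_i)$ and $n(X_i)$ is that $n(X_i)\neq0$, which is clear. After restriction to $\OO_0^n$, it remains to show that for $k\geq2$ and $I=\{1,\ldots,k\}$ the invariant $\tr(X_I)$ is not a linear combination of the products $\tr(X_{I_1})\cdots\tr(X_{I_s})$, where $I=I_1\sqcup\cdots\sqcup I_s$ and $s\geq2$.

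Suppose that it is. All these polynomials are defined over the prime field, so the coefficients can be chosen in the prime field. Lifting them to $\ZZ$, we obtain
\begin{equation}\label{e_mod4}
\tr(X_I)=D+2g,
\end{equation}
where $D$ is an integer combination of products of at least two traces and $g$ has integer coefficients. Thus $g$ is a multilinear invariant over $\ZZ$. By the first part of the theorem, it is an integer combination of non-empty products of traces.

The octonions $a=e_1-e_2$ and $b=\uu_1+\vv_1$ satisfy $a^2=b^2=1$ and $ab=-ba$. They generate the group $\{\pm1,\pm a,\pm b,\pm ab\}$, in which all elements other than $\pm1$ are traceless. In particular, all traces in this group are even. Evaluate~\eqref{e_mod4} at $(a,\ldots,a)$ if $k$ is even, and at $(a,b,ba,a,\ldots,a)$ if $k$ is odd. The left side equals $2$, while the right side is divisible by $4$. This is a contradiction.
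\end{proof}

Thus for $p=2$ and $n\geq2$ both algebras are generated in degrees at most $n$, and this bound is sharp.

\section{Separating invariants in case $\Char\FF=2$}\label{s_sep}

Here $p=2$. We use two known facts. First, every octonion of trace $1$ and norm $0$ lies in the $\G$-orbit of $e_1$; see~\cite[Section~2.2 and Proposition~6.2]{LZ}. Second, write the points $\un a\in\OO^n$ as $a_i=\left(\begin{smallmatrix}\alpha_i&\pp_i\\ \qq_i&\beta_i\end{smallmatrix}\right)$. By the first fundamental theorem for $\SL_3$, valid in every characteristic~\cite{DP}, the algebra $K_n^{\SL_3}\supset K_n^{\G}$ is generated by
\begin{equation}\label{e_sl3}
\alpha_i,\quad\beta_i,\quad\pp_i\cdot\qq_j,\quad\det(\pp_i,\pp_j,\pp_k),\quad\det(\qq_i,\qq_j,\qq_k).
\end{equation}

\begin{theo}\label{t_sep}
Let $p=2$. Then $S_n^{(4)}$ and $S_{0,n}^{(4)}$ are minimal separating sets for $K_n^{\G}$ and $K_{0,n}^{\G}$, respectively. For $n\geq4$, neither algebra has a separating set of degree at most $3$.
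\end{theo}
\begin{proof}
Suppose that $S_n^{(4)}$ agrees at $\un a,\un b\in\OO^n$. By Theorem~\ref{t_gen}, all invariants of degree at most $4$ agree at these points. We must show that all invariants agree. The following operations change neither the hypothesis nor the conclusion:
\begin{itemize}
\item acting by $\G$ on either point;
\item permuting the coordinates of both points in the same way;
\item replacing $a_i,b_i$ by $\lambda a_i+\kappa$, $\lambda b_i+\kappa$, where $\lambda,\kappa\in\FF$ and $\lambda\neq0$.
\end{itemize}
We shall use the formulas
\begin{equation}\label{e_diag}
\tr(e_1a_i)=\alpha_i,\qquad\tr(a_i)=\alpha_i+\beta_i,\qquad\tr(e_1(a_ia_j))=\alpha_i\alpha_j+\pp_i\cdot\qq_j.
\end{equation}

\medskip\noindent{\bf 1.} Assume that some $a_i$ has non-zero trace. By the above operations we may assume that $a_1$ has trace $1$ and norm $0$, and then that $a_1=b_1=e_1$. By~\eqref{e_diag}, the functions $\alpha_i$, $\beta_i$, $\pp_i\cdot\qq_j$ agree at $\un a$ and $\un b$. Up to polynomials in these functions, $\tr(e_1(a_i(a_ja_k)))$ equals $\det(\pp_i,\pp_j,\pp_k)$, and $\tr(e_1((a_ia_j)a_k))$ equals $-\det(\qq_i,\qq_j,\qq_k)$. Since $e_1=a_1$, these traces are values of invariants of degree $4$. Hence all the functions~\eqref{e_sl3} agree.

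\medskip
In the remaining cases all $a_i$ and $b_i$ are traceless. Adding a scalar does not change the trace, as $p=2$. So we may also assume that all norms vanish, and then $a_i^2=b_i^2=0$.

\medskip\noindent{\bf 2.} Assume that $\tr(a_ia_j)\neq0$ for some $i\neq j$. We may assume that $\tr(a_1a_2)=1$. Since $n(a_1a_2)=0$, we may also assume that $a_1a_2=e_1$. By alternativity, $a_1e_1=0$ and $e_1a_2=0$. Hence the only non-zero entries of $a_1$ and $a_2$ are $\pp_1$ and $\qq_2$, and $\pp_1\cdot\qq_2=1$. Acting by $\SL_3$, we obtain $(a_1,a_2)=(\uu_1,\vv_1)$. In the same way we obtain $(b_1,b_2)=(\uu_1,\vv_1)$.

As $e_1=a_1a_2$, the left sides in~\eqref{e_diag} are values of invariants of degree at most $4$. So $\alpha_i$, $\beta_i$, $\pp_i\cdot\qq_j$ agree. For any octonion $c$, the numbers $\tr(\vv_1c)$ and $\tr(\uu_1c)$ are the first coordinates of its two vector entries. Taking $c=a_i$ and $c=a_ja_k$, we see that the first coordinates of
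$$\pp_i,\qquad\qq_i,\qquad\pp_j\times\pp_k,\qquad\qq_j\times\qq_k$$
agree. By Laplace expansion, so do the determinants in~\eqref{e_sl3}.

\medskip\noindent{\bf 3.} Assume that $\tr(a_ia_j)=0$ for all $i\neq j$. Then the trace and the norm vanish on the span $W$ of the $a_i$. The norm is non-degenerate on $\OO$, so $\dim W\leq4$. We have $(ca)a=0$ for all $a\in W$ and $c\in\OO$. Therefore a left-normed product of elements of $W$ is an alternating function of its factors, and $a_I=0$ for $|I|\geq5$. The same holds for $\un b$. Thus all of $S_n$ agrees, and Theorem~\ref{t_gen} applies.

\medskip
We have proved that $S_n^{(4)}$ is separating. By Theorem~\ref{t_gen}, the restriction map $K_n^{\G}\to K_{0,n}^{\G}$ is surjective, so $S_{0,n}^{(4)}$ is separating too.

For minimality, consider the following pairs, of which the first four are taken from~\cite{LZ}:
$$\begin{array}{c|c|c}
\text{invariant}&\un a&\un b\\ \hline
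\tr(Z_1)&0&e_1\\
n(Z_1)&0&\uu_1+\vv_1\\
\tr(Z_1Z_2)&(0,0)&(\uu_1,\vv_1)\\
\tr((Z_1Z_2)Z_3)&(0,0,0)&(\vv_1,\vv_2,\vv_3)\\
\tr(((Z_1Z_2)Z_3)Z_4)&(\uu_1,\vv_1,\vv_2,\uu_2)&(\uu_1,\vv_1,\uu_2,\vv_2)
\end{array}$$
Fill the other coordinates with zeros. Then the listed invariant is the only element of $S_n^{(4)}$ that distinguishes $\un a$ from $\un b$. For example, in the last line the traces of degree $3$ vanish by weight, and the trace of degree $4$ takes the values $0$ and $1$. Placing the entries at any increasing sequence of positions covers every element of $S_n^{(4)}$. All lines but the first use only traceless octonions, so both sets are minimal. By Theorem~\ref{t_gen}, no invariant of degree at most $3$ distinguishes the last pair.
\end{proof}

\section{Relations}\label{s_rel}

The characteristic is again arbitrary, and $\Bbbk$ is $\FF$ or $\ZZ$. Let $\phi$ be the homomorphism of algebras with involution that sends $x_i\in\A_n$ to $Z_i$.

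\begin{theo}\label{t_rel}
The map $\phi$ is an isomorphism from $\A_n$ onto the algebra of $\G$-equivariant polynomial maps $\OO^n\to\OO$ over $\Bbbk$. In particular, every relation between the elements of $S_n$, and every polynomial identity of $\OO$ with trace and norm, is a consequence of the alternative laws and the centrality of $a\ov a$.
\end{theo}

Define the \emph{standard elements} of $\A_n$ by formula~\eqref{e_std} with $x_i$ in place of $Z_i$, where $w$ may now end at $(0,0)$ or at $(1,0)$.

The map $F\mapsto\tr(FZ_{n+1})$ is a bijection from the equivariant maps onto the invariants of $n+1$ octonions that are linear in $Z_{n+1}$. A standard invariant that is linear in $Z_{n+1}$ either has the factor $\tr(Z_{n+1})$ or has last row $(-3)$. So by Theorem~\ref{t_basis}, $\phi$ maps the standard elements bijectively onto a basis of the equivariant maps. Hence $\phi$ is surjective. Moreover, it is injective in a given multidegree if and only if the standard elements span that component of $\A_n$.

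\subsection{Two identities}
Consider the free algebra $\A_5$ on the letters $a_1,a_2,a_3,y,z$. Let $\mathcal J$ be the span of the monomials that have a factor $\tr(a_i)$ or a subword $a_ia_j$. This is a graded ideal, closed under $\tr$. We write $\equiv$ for congruence modulo $\mathcal J$.

\begin{lemma}\label{l_id}
We have
\begin{equation}\label{e_six}
\sum_{\sigma\in\mathcal S_3}(-1)^\sigma\tr(a_{\sigma(1)}y)\tr(a_{\sigma(2)}z)\,a_{\sigma(3)}\equiv0
\end{equation}
and
\begin{multline}\label{e_five}
\tr(z)\tr(a_1y)a_2-\tr(z)\tr(a_2y)a_1-\tr((a_1z)y)a_2+\tr((a_2z)y)a_1\\
-\tr(a_1y)a_2z+\tr(a_2y)a_1z\ \equiv\ \tr(a_2z)\,\ov ya_1-\tr(a_1z)\,\ov ya_2.
\end{multline}
\end{lemma}
\begin{proof}
Let $u,v$ be arbitrary. By~\eqref{e_quad} and~\eqref{e_alt},
\begin{equation}\label{e_a}
(uv)a_i\equiv(ua_i)\ov v+\tr(a_iv)u.
\end{equation}
Applying this twice and using $\tr(a_j\ov v)\equiv-\tr(a_jv)$, we obtain
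\begin{equation}\label{e_b}
((uv)a_i)a_j\equiv((ua_i)a_j)v+\tr(a_iv)ua_j-\tr(a_jv)ua_i.
\end{equation}
The case $u=1$ gives
\begin{equation}\label{e_c}
(va_i)a_j\equiv\tr(a_iv)a_j-\tr(a_jv)a_i,\quad\text{and hence}\quad((va_i)a_j)a_k\equiv0.
\end{equation}

Take $u=y$, $v=z$, $i=1$, $j=2$ in~\eqref{e_b}, and multiply on the right by $a_3$. By~\eqref{e_a} and~\eqref{e_c} we obtain
$$0\equiv\tr(a_3z)(ya_1)a_2+\tr(a_1z)(ya_2)a_3-\tr(a_2z)(ya_1)a_3.$$
By~\eqref{e_c}, this is~\eqref{e_six} up to sign.

Now apply~\eqref{e_c} directly to both sides of the same case of~\eqref{e_b}:
\begin{multline*}
\tr(a_1(yz))a_2-\tr(a_2(yz))a_1\\
\equiv\tr(a_1y)a_2z-\tr(a_2y)a_1z+\tr(a_1z)ya_2-\tr(a_2z)ya_1.
\end{multline*}
By~\eqref{e_quad} and~\eqref{e_tr},
$$\tr(a_i(yz))\equiv-\tr((a_iz)y)+\tr(z)\tr(a_iy)+\tr(y)\tr(a_iz).$$
Substituting this into the previous congruence gives~\eqref{e_five}.
\end{proof}

\subsection{The multilinear case}
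The \emph{arcs} of a set partition are the pairs $(i,j)$, $i<j$, of consecutive elements of a block, together with a loop $(i,i)$ for each singleton block. An \emph{enhanced $3$-crossing} is a triple of arcs $(i_k,j_k)$ with
$$i_1<i_2<i_3\leq j_1<j_2<j_3.$$

\begin{prop}\label{p_cross}
The component of $\A_N$ of multidegree $(1,\ldots,1)$ is spanned by the monomials $x_P$ such that $P$ has no enhanced $3$-crossing.
\end{prop}
\begin{proof}
Compare partitions by the lexicographic order of the vectors
$$\Bigl(\omega_1(x_P),\ldots,\omega_N(x_P),\ \sum_{\text{arcs }(i,j)}ij\Bigr).$$
By Lemma~\ref{l_sort}, it suffices to express $x_P$ through smaller partitions whenever $P$ has an enhanced $3$-crossing $(i_k,j_k)$, $k=1,2,3$.

For $\sigma\in\mathcal S_3$, let $P_\sigma$ be the partition obtained by replacing these three arcs by $(i_k,j_{\sigma(k)})$. The number $\omega_m(x_P)$ counts the arcs with $i\leq m<j$, so it depends only on the sets of left and right ends of arcs. By the rearrangement inequality, $P_\sigma$ is therefore smaller than $P$ for $\sigma\neq1$. We shall find a relation
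\begin{equation}\label{e_straight}
\sum_{\sigma\in\mathcal S_3}\pm x_{P_\sigma}=\text{an integer combination of multilinear monomials }M,
\end{equation}
where each vector $(\omega_1(M),\ldots,\omega_N(M))$ is lexicographically smaller than that of $x_P$. By Lemma~\ref{l_sort}, this will complete the proof.

For a non-empty set $J=\{j<j'<\cdots\}\subset\{1,\ldots,N+1\}$ we define a map $\rho_J$, which is linear over the traces. If $N+1\in J$, put $\rho_J(a)=((ax_j)x_{j'})\cdots$, omitting the index $N+1$. Otherwise put $y_J=x_j(x_{j'}(\cdots))$ and
$$\rho_J(a)=\tr(((ax_j)x_{j'})\cdots)=\tr(ay_J),$$
where the last equality holds by~\eqref{e_tr}. Put $m=i_3$.

\medskip\noindent{\bf 1.} Assume $i_3<j_1$. The three arcs lie in different blocks. Let $I_1,I_2,I_3$ be the sets of elements $\leq m$ of these blocks. Let $J,J',J''$ be their sets of elements $>m$, named so that $N+1\notin J'\cup J''$. Substitute $a_k=x_{I_k}$, $y=y_{J'}$, $z=y_{J''}$ in~\eqref{e_six}. Then apply $\rho_J$ and multiply by the factors of $x_P$ that come from the other blocks. The left side becomes that of~\eqref{e_straight}.

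The monomials $M$ on the right come from multilinear monomials in $\mathcal J$. Each contains the words $x_{I_k}$ and the factors from the other blocks intact. Hence $\omega_{m'}(M)\leq\omega_{m'}(x_P)$ for all $m'\leq m$. In addition, either some $x_{I_k}$ is a whole traced word in $M$, or two of these words are multiplied together. So the inequality is strict for $m'=m$.

\medskip\noindent{\bf 2.} Assume $i_3=j_1=m$. The three arcs lie in two blocks. Let $I_1,I_2$ be the sets of elements $<m$ of these blocks. Let $J,J'$ be their sets of elements $>m$, named so that $N+1\notin J'$. Substitute $a_k=x_{I_k}$, $z=x_m$, $y=y_{J'}$ in~\eqref{e_five}, apply $\rho_J$, and multiply by the factors from the other blocks. The six terms on the left become the terms $\pm x_{P_\sigma}$. The first two of them correspond to the partitions with the loop $(m,m)$.

As before, every monomial $M$ on the right satisfies $\omega_{m'}(M)\leq\omega_{m'}(x_P)$ for $m'\leq m-1$. If $M$ comes from $\mathcal J$, the inequality is strict for $m'=m-1$. Otherwise $M$ comes from the right side of~\eqref{e_five}, with $\ov y=\tr(y)-y$. Then it has a factor $\tr(x_{I_k}x_m)$, and so $\omega_m(M)<\omega_m(x_P)$.
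\end{proof}

We now use a theorem of Chen, Deng, Du, Stanley and Yan~\cite{CDDSY}: the partitions of $\{1,\ldots,m\}$ without enhanced $3$-crossings are in bijection with the hesitating tableaux of semilength $m$ with at most two rows. Record a shape $(\lambda_1,\lambda_2)$ as the point $(\lambda_1-\lambda_2,\lambda_2)$, as in~\cite[Section~3.1]{BTWZ}. Then these tableaux are exactly the walks of length $m$ in $\NN^2$ from $(0,0)$ to $(0,0)$ with the eight steps $\mu_*,\mu_{-3},\ldots,\mu_3$, where the step $\mu_0$ is forbidden at points with first coordinate zero.

These walks also index the standard invariants of multidegree $(1,\ldots,1)$ in $m$ octonions: a step $\mu_*$ at position $i$ stands for the factor $\tr(Z_i)$. Take $m=N+1$ and let $E$ be the number of walks. By Proposition~\ref{p_cross}, the multilinear component of $\A_N$ is spanned by $E$ elements. The map $\phi$ sends it onto a free $\Bbbk$-module of rank $E$. We obtain the following statement.

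\begin{cor}\label{c_multi}
The map $\phi$ is injective on the multilinear component of $\A_N$. The monomials from Proposition~\ref{p_cross} form a basis of this component.
\end{cor}

\subsection{Proof of Theorem~\ref{t_rel}}
We prove that $\phi$ is injective in multidegree $(k_1,\ldots,k_n)$. We use induction on the total degree and, for a fixed total degree, on the number of $i$ with $k_i\geq2$. If there is no such $i$, Corollary~\ref{c_multi} applies. Otherwise, since injectivity does not depend on the order of the letters, we may assume that $k=k_1\geq2$. We show that the standard elements span the component.

Consider the component of $\A_{n+k-1}$ of multidegree $(1,\ldots,1,k_2,\ldots,k_n)$. Identifying the first $k$ letters with $x_1$ maps it onto our component. By induction it is spanned by standard elements $F$. We claim that the image of each $F$ is either standard or lies in $\tr(x_1)\A_n+n(x_1)\A_n$.

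This is clear if $F$ has a factor $\tr(x_i)$ with $i\leq k$. Otherwise the path of $F$ begins with $k$ rows $w_1,\ldots,w_k$ of one entry each. If all of them equal $3$, they merge into one row, and the image is standard. If not, let $l\leq k$ be the first position with $w_l\neq3$. After $l-1$ steps the value of $L$ is $x_1^{\otimes(l-1)}$, and the partial sum is $(l-1,0)$. Hence $w_l\in\{2,0,-1,-3\}$. The map $\varphi_{w_l}$ then produces one of the factors
$$x_1\wedge x_1=0,\qquad x_1^2,\qquad x_1\wedge x_1^2,\qquad\tr(x_1^2).$$
We have $x_1^2=\tr(x_1)x_1-n(x_1)$, and all the maps $\varphi_j$ are linear over traces and norms. This proves the claim.

By induction, the components of smaller total degree are spanned by standard elements. The product of a standard element with $\tr(x_1)$ or $n(x_1)$ is again standard. Hence the standard elements span our component, and the theorem is proved. \qed

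\begin{remark}
As in the Razmyslov--Procesi theorem, the relations are described here as consequences of identities. We do not determine a minimal generating set of the ideal of relations in the polynomial ring on $S_n$.
\end{remark}

\end{document}
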